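\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{booktabs}
\usepackage{parskip}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Reg}{Reg}

\title{Exponential Weights Can Be Made Exactly Truthful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The cost of exact truthfulness is a basic unknown in selecting among $N$ strategic forecasters. Exponential weights depends only logarithmically on $N$ but is only approximately truthful, while the known exactly truthful mechanisms need order $N\log N$ events \citep{frongillo2021} or have regret $\widetilde O(\sqrt{TN})$ over $T$ rounds \citep{komiyama2025}. We show that the polynomial dependence on $N$ is unnecessary. We construct an exactly truthful mechanism that has regret $O(\log(N)\sqrt{T\log T})$ with non-myopic forecasters and selects an $\eps$-optimal forecaster from $\widetilde O(\log^2(N)/\eps^2)$ events. A second mechanism, truthful in dominant strategies, needs only $O(\log(N)/\eps^2)$ events whenever $\eps\le1/\log^2N$, which is optimal even without incentive constraints. Both proofs view one event as a tilt of the weights, as in the leave-one-out argument of \citet{hogsgaard2026}. We also show that every mechanism built from independent affine event lotteries needs polynomially many events.
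\end{abstract}

\section{Introduction and Main Results}

Let there be $N\ge2$ forecasters and $m$ binary events. Forecaster $i$ reports a probability $r_{it}\in[0,1]$ for event $t$, whose outcome is $y_t\in\{0,1\}$, and obtains the score $s_{it}=S(r_{it},y_t)$. Here $S$ is a \emph{strictly proper} scoring rule with values in $[0,1]$: if $y$ is Bernoulli with mean $b$, then $r=b$ is the unique maximizer of $\EE S(r,y)$. The standard example is the quadratic score $S(r,y)=1-(r-y)^2$. We call $s_t=(s_{it})_{i\in[N]}$ the $t$-th \emph{column} of scores. A \emph{selection rule} maps reports and outcomes to a probability vector $p=(p_1,\ldots,p_N)$, from which one winner is drawn. Every forecaster wants to be that winner.

\begin{definition}
\label{def:truthful}
A \emph{belief} of forecaster $i$ is a joint law of the outcomes and the reports of the others under which the $m$ pairs $(y_t,(r_{jt})_{j\ne i})$ are independent. Write $b_{it}=\PP(y_t=1)$. A rule is \emph{truthful} if, for every $i$ and every belief, $r_i=b_i$ is the unique maximizer of $\EE p_i$. It is \emph{dominant-strategy truthful} if this holds for all beliefs under which the reports of the others are deterministic.
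\end{definition}

The first notion is incentive compatibility under belief independence \citep{witkowski2023,komiyama2025}. It allows a forecaster to suspect that her rivals know more about each event than she does. The second, weaker notion is the one of \citet{frongillo2021}.

Selection rules are used for two tasks. In a \emph{forecasting competition}, the outcomes are independent with unknown true probabilities, and the accuracy of forecaster $i$ is $\frac1m\sum_t\EE S(b_{it},y_t)$, with the expectation taken under those probabilities. The goal is that, under truthful reports, the winner is \emph{$\eps$-optimal}, meaning within $\eps$ of the best accuracy, with probability at least $1-\delta$. The number of events needed for this is the \emph{event complexity}. In \emph{online forecasting}, one forecaster is drawn in each round $t\le T$ from a rule $p^{(t)}$ applied to the first $t-1$ events, and the goal is small regret
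\[
\Reg_T=\max_{j\in[N]}\sum_{t=1}^T s_{jt}-\sum_{t=1}^T\langle p^{(t)},s_t\rangle .
\]
The online mechanism is \emph{truthful for non-myopic forecasters} if every $p^{(t)}$ is truthful. Then no misreport improves the chance of being selected in any later round.

Without incentive constraints, both tasks are solved by \emph{exponential weights} \citep{cesabianchi2006}, which for a learning rate $\eta>0$ selects according to
\begin{equation}
\label{eqn:EW}
\pi\Big(\eta\sum_t s_t\Big),\qquad\text{where}\qquad \pi_j(D)=\frac{e^{D_j}}{\sum_{k=1}^N e^{D_k}} .
\end{equation}
For fixed $\delta$, it attains the optimal event complexity $\Theta(\log(N)/\eps^2)$, and its worst-case regret $O(\sqrt{T\log N})$ is optimal as well. However, it is not truthful. As under the highest-score rule \citep{lichtendahl2007}, the value of an extra point depends on how the rivals fare on the same event, and hence on its outcome.

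The following is known once incentives are imposed. \citet{witkowski2023} introduced the truthful mechanism I-ELF, which holds an independent lottery for each event and selects the forecaster who wins the most lotteries. \citet{frongillo2021} proved that its event complexity is $O(N\log(N)/\eps^2)$ and that the order $N\log N$ is tight for it. They also showed that exponential weights retains the optimal rates when forecasters play undominated strategies, because it is \emph{approximately} truthful. Online learning with strategic experts goes back to \citet{roughgarden2017}. \citet{freeman2020} obtained exact truthfulness with regret $O(\sqrt{T\log N})$ for forecasters who only care about the next round, and asked whether sublinear regret is possible for non-myopic ones. \citet{komiyama2025} answered this with an online version of I-ELF that has regret $\widetilde O(\sqrt{TN})$. As far as we know, these are the best guarantees available for exactly truthful mechanisms. In both tasks they are exponentially worse in $N$ than those of \eqref{eqn:EW}, so this line of work leaves the following question.

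\begin{quote}
\textbf{Open Question:} \emph{Does exact truthfulness force a polynomial dependence on the number of forecasters, or can an exactly truthful mechanism approach the event complexity $\log(N)/\eps^2$ and the regret $\sqrt{T\log N}$ of exponential weights?}
\end{quote}

Our first theorem removes the polynomial dependence from both tasks, with a single rule and under the stronger notion of truthfulness.

\begin{theorem}[Exact truthfulness with logarithmic dependence on $N$]
\label{thm:main}
Let $N\ge2$ and let $S$ be any strictly proper scoring rule with values in $[0,1]$.
\begin{enumerate}
\item For every $T\ge1$ there is an online mechanism that is truthful for non-myopic forecasters and satisfies, for every sequence of reports and outcomes,
\[
\Reg_T\le 96\log(3N)\sqrt{T\log(20T)}+1 .
\]
\item Let $\eps,\delta\in(0,1)$. There is a truthful rule that selects an $\eps$-optimal forecaster with probability at least $1-\delta$, provided that
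\[
m\ge \frac{4608}{\eps^2}\,\log^2\Big(\frac{6N}{\delta}\Big)\log\Big(\frac{800m}{\delta}\Big).
\]
\end{enumerate}
\end{theorem}

In the model of \citet{frongillo2021}, the remaining logarithmic factors can be moved into a term of lower order in $1/\eps$.

\begin{theorem}[Optimal event complexity in dominant strategies]
\label{thm:optimal}
Let $N\ge3$, let $S$ be the quadratic score, and let $\eps,\delta\in(0,1)$. There is a dominant-strategy truthful rule that selects an $\eps$-optimal forecaster with probability at least $1-\delta-1/N$, provided that
\[
m\ge\frac{20}{\eps^2}\log\Big(\frac{2N}{\delta}\Big)+\frac{500}{\delta\,\eps^{3/2}}\log^2\Big(\frac{4Nm}{\delta}\Big).
\]
\end{theorem}

\begin{remark}
Fix the failure probability. If $\eps\le1/\log^2N$, the condition of \cref{thm:optimal} holds for some $m=O(\log(N)/\eps^2)$. The term $1/N$ only matters for bounded $N$, where I-ELF already has this rate. By the non-strategic lower bound $\Omega(\log(N)/\eps^2)$ of \citet{frongillo2021}, exact truthfulness therefore costs only a constant factor in this range.
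\end{remark}

\begin{table}[ht]
\centering
\small
\begin{tabular}{llll}
\toprule
Mechanism & Truthfulness & Event complexity & Regret\\
\midrule
Exponential weights & approximate & $O(\log(N)/\eps^2)$ & $O(\sqrt{T\log N})$\\
Event lotteries & exact & $O(N\log(N)/\eps^2)$ & $\widetilde O(\sqrt{TN})$\\
\cref{thm:main} & exact & $\widetilde O(\log^2(N)/\eps^2)$ & $O(\log(N)\sqrt{T\log T})$\\
\cref{thm:optimal} & exact (dominant strategy) & $O(\log(N)/\eps^2)$ if $\eps\le\log^{-2}N$ & ---\\
\bottomrule
\end{tabular}
\caption{Guarantees for a fixed failure probability. The first two rows are due to \citet{frongillo2021} and \citet{komiyama2025}. In the third row, $\widetilde O$ hides a factor $\log(\log(N)/\eps)$.}
\end{table}

Our proofs share a viewpoint with the argument by which \citet{hogsgaard2026} proved that aggregation with exponential weights is optimal in expectation. They write the weights with and without one observation as exponential tilts of each other. A bound on the size of the tilt is too lossy for their purpose, so they show that its effect is of second order and offset it against the curvature of the loss. In our problem, the tilt caused by a single event is precisely what rewards misreporting on that event. For \cref{thm:main} we cancel its nonlinear part identically, by making the tilt random and complex-valued. For \cref{thm:optimal} we come closer to their argument and offset the tilt against the curvature of the quadratic score.

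To complement these results, we show that no choice of affine event lotteries could have led to them. If the lotteries are independent and their probabilities are affine in the scores, as in I-ELF, then $p$ is affine in each column.

\begin{proposition}
\label{prop:affine}
Let $S$ be the quadratic score, and let $p$ be a function of the scores that is affine in each column when the other columns are fixed. If for some $\eps<1$ it selects an $\eps$-optimal forecaster with probability at least $2/3$ on every instance, then $m\ge\sqrt{\lfloor N/2\rfloor/6}$.
\end{proposition}

\Cref{sec:main,sec:optimal} contain the proofs of the two theorems, and \cref{sec:affine} that of \cref{prop:affine}.

\section{Proof of \texorpdfstring{\cref{thm:main}}{Theorem 1}}
\label{sec:main}

We replace each column of scores by a random vector whose average effect on the exponential weights is \emph{linear} in the scores. Let $e_1,\ldots,e_N$ be the standard basis of $\CC^N$, and let $\DD=\{u\in\CC^N:\max_j|u_j|\le3\}$.

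\begin{lemma}[A linearizing tilt]
\label{lem:linear}
For every $A\subset[N]$ and $a\in[0,1/2]^A$ there is a probability law $Q_{A,a}$ on $\DD$, invariant under complex conjugation, such that $X\sim Q_{A,a}$ vanishes outside $A$ and
\[
\EE h(X)=h(0)+\sum_{j\in A}a_j\big(h(e_j)-h(0)\big)
\]
for every function $h$ that is holomorphic in a neighborhood of $\DD$.
\end{lemma}

The lemma is proved in \cref{sec:linear}. Fix a horizon $T\ge\max\{m,1\}$ and a tolerance $\gamma\in(0,1)$, and set
\begin{equation}
\label{eqn:parameters}
\kappa=\frac{\gamma}{100T},\qquad \eta=\frac{1}{\sqrt{288\,T\log(1/\kappa)}}\le\frac1{30}.
\end{equation}
Forecaster $1$ will receive the probability that is not assigned to the others. For $i\ge2$ let $A_i=[N]\setminus\{1,i\}$. For each column $s_t$ we define $N$ laws, indexed by $0$ and $2,\ldots,N$.
\begin{itemize}
\item Under \emph{law $0$}, $X_t\sim Q_{[N],\,s_t/4}$.
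\item Under \emph{law $i\ge2$}, with probability $1/2$ we draw $X_t\sim Q_{A_i,\,(s_{jt}/2)_{j\in A_i}}$. With probability $s_{it}/4$ we set $X_t=e_i$, with probability $s_{1t}/4$ we set $X_t=e_1$, and with the remaining probability $X_t=0$.
\end{itemize}
Under law $i$, the coordinates $1$ and $i$ are real. By \cref{lem:linear}, \emph{each} of these laws satisfies
\begin{equation}
\label{eqn:common}
\EE h(X_t)=h(0)+\frac14\sum_{j=1}^N s_{jt}\big(h(e_j)-h(0)\big)
\end{equation}
for $h$ holomorphic near $\DD$. In particular, $\EE X_t=s_t/4$. We write $\EE_i$ for the expectation when $X_1,\ldots,X_m$ are independent and all follow law $i$, and we put $D=\eta\sum_{t\le m}X_t$.

The function $\pi$ from \eqref{eqn:EW} has poles in $\CC^N$, which we avoid by discarding points with large phases. For $A\subset[N]$ and $D\in\CC^N$ let
\[
Z_A(D)=\sum_{j\in A}e^{D_j},\qquad
\phi_A(D)=\frac{\sum_{j\in A}e^{\re D_j}\,|\im D_j|}{\sum_{j\in A}e^{\re D_j}},
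\]
with $\phi_\emptyset=0$, and omit the subscript when $A=[N]$. For $i\ge2$ let
\[
\psi_i=\max\big\{\phi_{A_i},\phi_{\{1\}},\phi_{\{i\}}\big\},\qquad
G_i(D)=\re\pi_i(D)\,\one\{\psi_i(D)\le1/2\}.
\]
Note that $\phi\le\psi_i$, since $\phi$ is a weighted average of the three terms in the maximum. Our rule is
\begin{equation}
\label{eqn:rule}
p_i=(1-\gamma)\,\EE_i G_i(D)\quad\text{for }i\ge2,\qquad p_1=1-\sum_{i\ge2}p_i .
\end{equation}

\begin{proposition}[Deterministic properties of the rule]
\label{prop:rule}
For every array of scores in $[0,1]$, the rule \eqref{eqn:rule} has the following properties.
\begin{enumerate}
\item It is a probability vector, and $p_1\ge\gamma/2$.
\item For every $i\in[N]$ and $t\le m$ we have $p_i=\alpha_{it}+\beta_{it}s_{it}$, where $\alpha_{it}$ does not depend on $s_{it}$, and $\beta_{it}>0$ does not depend on any entry of column $t$.
\item For every $B\subset[N]$ we have $\sum_{i\in B}p_i\le3\sum_{i\in B}\pi_i\big(\frac\eta4\sum_ts_t\big)+4\gamma$.
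\item If $p^{(t)}$ denotes the rule applied to the first $t-1$ columns, then $\Reg_T\le\frac4\eta\log(3N)+4\gamma T$.
\end{enumerate}
\end{proposition}

We first derive \cref{thm:main} from this. Fix a forecaster $i$, a belief, and a report with $r_{it}\ne b_{it}$. The slope $\beta_{it}$ is a function of the other columns, so it is independent of $y_t$. Replacing $r_{it}$ by $b_{it}$ therefore changes $\EE p_i$ by
\[
\EE[\beta_{it}]\,\big(\EE S(b_{it},y_t)-\EE S(r_{it},y_t)\big)>0 .
\]
Correcting the reports one at a time shows that the rule is truthful.

For the first claim of the theorem, take $\gamma=1/(4T)$. Then $4/\eta=96\sqrt{T\log(20T)}$, and part 4 is the stated bound. For the second claim, take $T=m$ and $\gamma=\delta/8$. Let $i^*$ be a most accurate forecaster, and suppose that $i$ is not $\eps$-optimal. By Hoeffding's lemma, with the expectation over the outcomes,
\[
\EE\,\pi_i\Big(\frac\eta4\sum_ts_t\Big)\le\EE\exp\Big(\frac\eta4\sum_t(s_{it}-s_{i^*t})\Big)\le\exp\Big(-\frac{\eta m\eps}4+\frac{\eta^2m}{32}\Big)\le\frac43\,e^{-\eta m\eps/4}.
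\]
The condition on $m$ says that $\eta m\eps/4\ge\log(6N/\delta)$. We sum over such $i$ and use part 3 in the slightly sharper form \eqref{eqn:domination} below, where the factor $3$ is replaced by $2.1$. The failure probability is then at most $2.1\cdot\frac43\cdot\frac\delta6+\frac\delta2\le\delta$, and \cref{thm:main} follows.

\subsection{Proof of \texorpdfstring{\cref{prop:rule}}{Proposition 2}}

We need two facts about tilts, which are proved in \cref{sec:deterministic,sec:random}. The first describes the effect of one column and the second that of many.

\begin{lemma}[One tilt]
\label{lem:deterministic}
Let $\eta\le1/30$, $D\in\CC^N$, $u\in\DD$, and $\emptyset\ne A\subset[N]$.
\begin{enumerate}
\item We have $\pi_j(\re(D+\eta u))\le e^{6\eta}\pi_j(\re D)$ for all $j$. If $\phi_A(D)\le1/4$, then $\phi_A(D+\eta u)\le1/2$.
\item If $\phi_A(D)\le1/2$, then $|Z_A(D)|\ge Z_A(\re D)/2$ and $|\arg Z_A(D)|\le30^\circ$. In particular, $\phi(D)\le1/2$ implies $|\pi_j(D)|\le2\pi_j(\re D)$ for all $j$.
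\end{enumerate}
\end{lemma}

\begin{lemma}[Many tilts]
\label{lem:random}
Let $\eta,\kappa$ be as in \eqref{eqn:parameters}. Let $D=\eta\sum_tX_t$ be a sum of at most $T$ terms, where the $X_t\in\DD$ are independent and have conjugation-invariant laws. Then, for all $A\subset[N]$ and $j\in[N]$,
\[
\PP\big(\phi_A(D)>1/4\;\big|\;\re D\big)\le2\kappa
\qquad\text{and}\qquad
\EE\,\pi_j(\re D)\le e^{0.02}\,\pi_j(\EE\re D).
\]
\end{lemma}

\paragraph{Incentives (part 2).} Fix $i\ge2$ and a point $D$ with $D_1,D_i$ real and $\psi_i(D)\le1/2$. Changing the real numbers $D_1$ and $D_i$ does not change $\psi_i(D)$. Let $U=e^{D_1}+Z_{A_i}(D)$, so that $Z=e^{D_i}+U$. By \cref{lem:deterministic} we have $|\arg U|\le30^\circ$, and $\arg Z$ lies between $0$ and $\arg U$. Hence $|\arg U-2\arg Z|\le30^\circ$ and $|2\arg Z|\le60^\circ$, which gives
\[
\re\frac{\partial\pi_i}{\partial D_i}=\re\frac{e^{D_i}U}{Z^2}>0,
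\qquad
\re\frac{\partial\pi_i}{\partial D_1}=-\re\frac{e^{D_i}e^{D_1}}{Z^2}<0 .
\]
Moreover, $|Z|\ge\re Z\ge e^{D_i}$, so $\re\pi_i(D)\in(0,1]$. Thus, under law $i$, we always have $G_i(D)\in[0,1]$, and $G_i$ is increasing in $D_i$ and decreasing in $D_1$, strictly so when $\psi_i(D)\le1/2$.

Now leave out column $t$ and let $D'=\eta\sum_{k\ne t}X_k$. By the definition of law $i$,
\[
\EE_iG_i(D)=c_{it}+\frac{s_{it}}4\,\EE_i\big[G_i(D'+\eta e_i)-G_i(D')\big]+\frac{s_{1t}}4\,\EE_i\big[G_i(D'+\eta e_1)-G_i(D')\big],
\]
where $c_{it}$ depends on neither $s_{it}$ nor $s_{1t}$. The two expectations on the right do not involve column $t$. The first is positive and the second is negative, because $D'$ is real with probability at least $2^{-(m-1)}$, and then $\psi_i(D')=0$. This proves part 2 for $i\ge2$, and summing over $i\ge2$ proves it for $p_1$.

\paragraph{Feasibility (part 1).} Each $p_i$ is computed under its own law, so it is not obvious that their sum is at most one. We compare all of them with the vector
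\[
q_i=\EE_0\big[\re\pi_i(D)\,\one\{\phi(D)\le1/2\}\big],\qquad i\in[N],
\]
which is computed under one common law.

Fix $i\ge2$ and switch the columns from law $0$ to law $i$ one at a time. When switching column $t$, condition on the leave-one-out sum $D'=\eta\sum_{k\ne t}X_k$. If $\psi_i(D')\le1/4$, then \cref{lem:deterministic} shows that $\psi_i(D'+\eta u)\le1/2$ and $Z(D'+\eta u)\ne0$ for all $u\in\DD$. On $\DD$, the map $u\mapsto G_i(D'+\eta u)$ is then the real part of a function that is holomorphic near $\DD$. By \eqref{eqn:common}, the switch does not change its expectation at all. If $\psi_i(D')>1/4$, we use the bound $|G_i(D'+\eta u)|\le2e^{6\eta}\pi_i(\re D')$ from \cref{lem:deterministic}. Applying \cref{lem:random} to the three terms of $\psi_i$, the switch changes $\EE G_i(D)$ by at most
\[
4e^{6\eta}\,\EE\big[\pi_i(\re D')\one\{\psi_i(D')>1/4\}\big]
\le24\,e^{0.22}\kappa\;\pi_i(\EE\re D')
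\le30\kappa\;\pi_i\Big(\frac\eta4\sum_{k\ne t}s_k\Big).
\]
The argument of $\pi_i$ on the right does not depend on $i$. Summing over $i$ and $t$ therefore gives
\[
\sum_{i\ge2}\big|\EE_iG_i(D)-\EE_0G_i(D)\big|\le30m\kappa .
\]
Since $\phi\le\psi_i$, the same lemmas give
$|\EE_0G_i(D)-q_i|\le2\,\EE_0[\pi_i(\re D)\one\{\psi_i(D)>1/2\}]\le12\kappa\,\EE_0\pi_i(\re D)$.
Altogether,
\begin{equation}
\label{eqn:comparison}
\sum_{i\ge2}\big|\EE_iG_i(D)-q_i\big|\le42T\kappa=0.42\gamma .
\end{equation}

Next, $\sum_iq_i=\PP_0(\phi(D)\le1/2)\in[1-2\kappa,1]$. On the event $\phi(D)\le1/2$ we have $\re\pi_1(D)\ge-2$. If in addition $|\im D_1|\le1/2$, then $\re\pi_1(D)\ge0$, because half a radian plus $30^\circ$ is less than a right angle. By \cref{lem:random} with $A=\{1\}$, it follows that $q_1\ge-4\kappa\ge-0.04\gamma$. With \eqref{eqn:comparison} we obtain $\sum_{i\ge2}\EE_iG_i(D)\le1+0.46\gamma$, and so $\sum_{i\ge2}p_i\le1-\gamma/2$. As $p_i\ge0$ for $i\ge2$, this proves part 1.

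These bounds also yield $\sum_{i\ge2}|p_i-q_i|\le0.42\gamma+\gamma(1+0.46\gamma)\le1.88\gamma$ and $|p_1-q_1|\le1.88\gamma+2\kappa$. Hence
\begin{equation}
\label{eqn:pq}
\|p-q\|_1\le4\gamma .
\end{equation}

\paragraph{Accuracy (part 3).} By \cref{lem:deterministic,lem:random}, $q_i\le2\,\EE_0\pi_i(\re D)\le2e^{0.02}\pi_i(\frac\eta4\sum_ts_t)$. With \eqref{eqn:pq}, this gives
\begin{equation}
\label{eqn:domination}
\sum_{i\in B}p_i\le2.1\sum_{i\in B}\pi_i\Big(\frac\eta4\sum_ts_t\Big)+4\gamma .
\end{equation}

\paragraph{Regret (part 4).} We work under law $0$. Let $D^{(t)}=\eta\sum_{k\le t}X_k$, and let $q^{(t)}$ be the vector $q$ for the first $t-1$ columns. Define the potential
\[
F(D)=\begin{cases}\log|Z(D)|&\text{if }\phi(D)\le1/2,\\ \log Z(\re D)&\text{otherwise.}\end{cases}
\]
By \cref{lem:deterministic}, $\log Z(\re D)-\log2\le F(D)\le\log Z(\re D)$ everywhere.

Condition on $D'=D^{(t-1)}$ and suppose first that $\phi(D')\le1/4$. On $D'+\eta\DD$ we then have $\re Z>0$, and $F$ is the real part of the holomorphic function $\log Z$. By \eqref{eqn:common},
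\[
\EE\big[F(D^{(t)})-F(D')\,\big|\,D'\big]=\frac14\sum_js_{jt}\log\big|1+(e^\eta-1)\pi_j(D')\big|\le\frac\eta4\sum_js_{jt}\re\pi_j(D')+\eta^2 .
\]
The inequality uses $\log|1+v|\le\re v+|v|^2/2$, together with $\sum_j|\pi_j(D')|\le2$ and $0\le e^\eta-1-\eta\le0.52\eta^2$.

If instead $\phi(D')>1/4$, then $F$ increases by at most $3\eta+\log2\le1-\eta/2$, while the quantity $\frac\eta4\sum_js_{jt}\re\pi_j(D')\one\{\phi(D')\le1/2\}$ is at least $-\eta/2$. This case has probability at most $2\kappa$. Combining the two cases,
\[
\EE F(D^{(t)})-\EE F(D^{(t-1)})\le\frac\eta4\langle q^{(t)},s_t\rangle+\eta^2+2\kappa .
\]
We have $F(0)=\log N$ and $\EE F(D^{(T)})\ge\max_j\EE\re D_j^{(T)}-\log2=\frac\eta4\max_j\sum_ts_{jt}-\log2$. Summing over $t$ and using $T\eta^2+2T\kappa\le0.03$, we get
\[
\max_j\sum_{t=1}^Ts_{jt}-\sum_{t=1}^T\langle q^{(t)},s_t\rangle\le\frac4\eta\log(3N).
\]
By \eqref{eqn:pq}, passing from $q^{(t)}$ to $p^{(t)}$ costs at most $4\gamma$ per round. This proves part 4 and completes the proof of \cref{prop:rule}.

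\subsection{Proof of \texorpdfstring{\cref{lem:linear}}{Lemma 1}}
\label{sec:linear}

For $z\in\CC$ with $|z|\le1$, let $\nu_z$ be the measure on the circle $\{|u|=3\}$ whose density with respect to the uniform law is
\[
1+2\re\frac{z}{u-1}=1+z\sum_{k\ge1}u^{-k}+\bar z\sum_{k\ge1}\bar u^{-k}.
\]
The density is nonnegative because $|u-1|\ge2$. On the circle we have $\bar u^{-k}=(u/9)^k$. Termwise integration therefore shows that $\nu_z$ is a probability measure and that $\int u^k\,d\nu_z=z$ for every $k\ge1$. Consequently,
\begin{equation}
\label{eqn:complex-coin}
\int h\,d\nu_z=h(0)+z\big(h(1)-h(0)\big)
\end{equation}
for every $h$ that is holomorphic near the closed disc of radius $3$. In other words, $\nu_z$ acts on holomorphic functions like a coin with the complex bias $z$.

Let $\zeta$ have density $1+\re\zeta/2$ with respect to the uniform law on $\{|\zeta|=2\}$. The same calculation gives $\EE\zeta=1$ and $\EE\zeta^k=0$ for all $k\ge2$. Given $\zeta$, draw $X_j\sim\nu_{\zeta a_j}$ independently for $j\in A$, which is possible since $|\zeta a_j|\le1$, and set $X_j=0$ for $j\notin A$. Let $Q_{A,a}$ be the law of $X$. It is conjugation-invariant, because $\bar\zeta$ has the law of $\zeta$ and conjugation maps $\nu_z$ to $\nu_{\bar z}$.

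Write $\Delta_jh(u)=h(u+e_j)-h(u)$. Applying \eqref{eqn:complex-coin} in each coordinate gives
\[
\EE[h(X)\mid\zeta]=\sum_{B\subset A}\zeta^{|B|}\Big(\prod_{j\in B}a_j\Delta_j\Big)h(0).
\]
Averaging over $\zeta$ removes every term with $|B|\ge2$, which proves the lemma.

\subsection{Proof of \texorpdfstring{\cref{lem:deterministic}}{Lemma 2}}
\label{sec:deterministic}

Adding $\eta u$ multiplies each $e^{\re D_j}$ by a factor in $[e^{-3\eta},e^{3\eta}]$. It thus multiplies each normalized weight by at most $e^{6\eta}$, and it changes each $\im D_j$ by at most $3\eta$. Hence $\phi_A(D+\eta u)\le e^{6\eta}\phi_A(D)+3\eta$, which is less than $1/2$ if $\phi_A(D)\le1/4$. For the second part, note that $|e^{D_j}-e^{\re D_j}|\le e^{\re D_j}|\im D_j|$. Therefore
\[
\Big|\frac{Z_A(D)}{Z_A(\re D)}-1\Big|\le\phi_A(D)\le\frac12 .
\]
Every point of the disc with center $1$ and radius $1/2$ has modulus at least $1/2$ and argument in $[-30^\circ,30^\circ]$.

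\subsection{Proof of \texorpdfstring{\cref{lem:random}}{Lemma 3}}
\label{sec:random}

Let $\sigma^2=9\eta^2T=1/(32\log(1/\kappa))\le0.01$. Conjugate each $X_t$ independently with probability $1/2$. This changes neither the joint law nor the real parts. Given the original vectors, the weights in $\phi_A$ are fixed, and each $\im D_j$ is a Rademacher sum with at most $T$ coefficients of size at most $3\eta$. Thus, conditionally, $\EE e^{\lambda|\im D_j|}\le2e^{\lambda^2\sigma^2/2}$ for all $\lambda>0$. By convexity, the same bound holds for the weighted average $\phi_A(D)$. Chernoff's inequality then bounds the conditional probability of $\phi_A(D)>1/4$ by $2e^{-1/(32\sigma^2)}=2\kappa$.

For the second claim, let $d=\EE\re D$ and $\xi=\re D-d$. The vector $\pi(\re D)$ is a tilt of $\pi(d)$, and Jensen's inequality gives
\[
\pi_j(\re D)=\frac{\pi_j(d)e^{\xi_j}}{\sum_k\pi_k(d)e^{\xi_k}}\le\pi_j(d)\exp\Big(\xi_j-\sum_k\pi_k(d)\xi_k\Big).
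\]
The exponent is a sum of at most $T$ independent centered variables, each with range at most $12\eta$. By Hoeffding's lemma, the exponential has expectation at most $e^{18\eta^2T}=e^{2\sigma^2}\le e^{0.02}$.

\section{Proof of \texorpdfstring{\cref{thm:optimal}}{Theorem 2}}
\label{sec:optimal}

The second rule computes a best response on behalf of each forecaster, against the raw reports of her rivals. This makes it truthful by construction. The difficulty is that the probabilities obtained from these separate optimizations must still sum to at most one.

Let $S$ be the quadratic score, let $\eta\in(0,1/10]$ and $\mu\in(0,1)$, and write $w(\rho,y)=\exp(\eta\sum_tS(\rho_t,y_t))$ for $\rho\in[0,1]^m$. Given a nonempty set $J\subset[N]$ of rivals and their reports, define
\[
f_J(\rho,y)=\frac{w(\rho,y)}{w(\rho,y)+\sum_{j\in J}w(r_j,y)}+\frac\mu m\sum_{t=1}^mS(\rho_t,y_t).
\]
For $b\in[0,1]^m$, let $\EE_b$ denote the expectation over independent outcomes with means $b_t$. Let $\rho_J(b)$ be the lexicographically smallest maximizer of the continuous function $\rho\mapsto\EE_bf_J(\rho,y)$ on $[0,1]^m$.

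\begin{lemma}[A tilting inequality for best responses]
\label{lem:proxy}
For all $J$, all reports of the rivals, all $b\in[0,1]^m$, and all $y\in\{0,1\}^m$,
\[
\Big|\log\frac{w(\rho_J(b),y)}{w(b,y)}\Big|\le\tau:=4\eta^{3/2}\sqrt{2m\log(Nm^2/\mu)} .
\]
\end{lemma}

We postpone the proof to \cref{sec:proxy} and first deduce the theorem. Choose
\[
\gamma=\frac\delta4,\qquad\mu=\frac{\gamma}{4N},\qquad\eta=\frac{2\log(2N/\delta)}{m\eps}.
\]
The first term in the condition on $m$ ensures $\eta\le\eps/10$. Since $\log(Nm^2/\mu)\le2\log(4Nm/\delta)$, the second term ensures
\[
\tau\le\frac{23\log^2(4Nm/\delta)}{m\eps^{3/2}}\le\frac\delta{20}=\frac\gamma5 .
\]

Draw $k\in[N]$ uniformly at random and ignore the reports of forecaster $k$. For $i\ne k$ let $J_i=[N]\setminus\{i,k\}$, and select $i$ with probability
\[
p_i^k=(1-\gamma)\,f_{J_i}\big(\rho_{J_i}(r_i),y\big)+\frac{\gamma}{2Nm}\sum_{t=1}^mS(r_{it},y_t).
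\]
With the remaining probability, select $k$.

To see that this is well defined, let $\pi_i^k=w(r_i,y)/\sum_{j\ne k}w(r_j,y)$ be the exponential weights of the forecasters other than $k$. By \cref{lem:proxy},
\[
e^{-\tau}\pi_i^k\le f_{J_i}\big(\rho_{J_i}(r_i),y\big)\le e^{\tau}\pi_i^k+\mu .
\]
As $e^\tau\le1+\gamma/4$, we obtain $\sum_{i\ne k}p_i^k\le(1-\gamma)(1+\gamma/2)+\gamma/2\le1$, and also $p_i^k\ge(1-2\gamma)\pi_i^k$.

For truthfulness, fix the reports of the others and let forecaster $i$ have belief $b_i$. If $k=i$, her report is ignored. If $k\ne i$, then the function $f_{J_i}$ does not depend on $r_i$, so $r_i=b_i$ maximizes the expectation of the first term of $p_i^k$ by the definition of $\rho_{J_i}$. It is the unique maximizer for the second term. Hence the rule is dominant-strategy truthful.

Finally, a fixed most accurate forecaster $i^*$ differs from $k$ with probability $1-1/N$. In that case, Hoeffding's lemma shows that every $i\ne k$ who is not $\eps$-optimal satisfies
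\[
\EE\,\pi_i^k\le\EE\,\frac{w(r_i,y)}{w(r_{i^*},y)}\le e^{-\eta m\eps+\eta^2m/2}\le e^{-\eta m\eps/2}=\frac{\delta}{2N}.
\]
Because $p_i^k\ge(1-2\gamma)\pi_i^k$, the total failure probability is at most $1/N+2\gamma+\delta/2=1/N+\delta$. This proves \cref{thm:optimal}.

\subsection{Proof of \texorpdfstring{\cref{lem:proxy}}{Lemma 4}}
\label{sec:proxy}

Write $\rho=\rho_J(b)$. For $j\in J$ define the following functions of $y$:
\[
V_j=\log\frac{w(r_j,y)}{w(\rho,y)},\qquad V=\log\sum_{j\in J}e^{V_j},\qquad \omega_j=e^{V_j-V},\qquad g=\frac{e^V}{(1+e^V)^2}.
\]
The derivative of $\EE_bf_J$ with respect to $\rho_t$ is $2\,\EE_b[(\eta g+\mu/m)(y_t-\rho_t)]$. This is nonnegative if $\rho_t=0$ and nonpositive if $\rho_t=1$, so it vanishes at the maximizer even on the boundary. Rearranging gives
\begin{equation}
\label{eqn:foc}
(\rho_t-b_t)\Big(\eta\,\EE_bg+\frac\mu m\Big)=\eta\,\EE_b\big[g\,(y_t-b_t)\big]=\eta\,b_t(1-b_t)\,\EE_b\big[g|_{y_t=1}-g|_{y_t=0}\big].
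\end{equation}

We bound the right-hand side by viewing event $t$ as a tilt. Each $V_j$ is affine in $y_t$ with slope $2\eta(r_{jt}-\rho_t)$, so we may let $y_t$ range over $[0,1]$. Along this segment,
\[
\Big|\frac{\partial\log g}{\partial y_t}\Big|\le\Big|\frac{\partial V}{\partial y_t}\Big|\le2\eta\sum_j\omega_j|r_{jt}-\rho_t|\le2\eta .
\]
Thus $g$ varies by a factor of at most $e^{2\eta}$, and each $\omega_j$ by a factor of at most $e^{4\eta}$. Integrating along the segment yields
\[
\big|g|_{y_t=1}-g|_{y_t=0}\big|\le2\eta e^{6\eta}\,g\sum_j\omega_j|r_{jt}-\rho_t|,
\]
where the right-hand side may be evaluated at either value of $y_t$. We insert this into \eqref{eqn:foc} and use $b_t(1-b_t)\le1/4$ and $e^{6\eta}\le2$ to get
\[
|\rho_t-b_t|\le\eta\sum_j\lambda_j|r_{jt}-\rho_t|,
\qquad\text{where}\qquad
\lambda_j=\frac{\eta\,\EE_b[g\,\omega_j]}{\eta\,\EE_bg+\mu/m}.
\]
The numbers $\lambda_j$ do not depend on $t$ and sum to at most one. Let $x=\|\rho-b\|_2$ and $d_j=\|r_j-b\|_2$. The triangle inequality gives
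\begin{equation}
\label{eqn:distance}
x\le\eta\sum_j\lambda_j\|r_j-\rho\|_2\le\eta\sum_j\lambda_jd_j+\eta x .
\end{equation}

So the distortion is proportional to the distance of the relevant rivals. The curvature of the score now shows that distant rivals are not relevant. Indeed, $\EE_bV_j=-\eta(d_j^2-x^2)$ and $g\,\omega_j\le e^{V_j}$. If $d_j\ge2x$, then $\|r_j-\rho\|_2\le3d_j/2$, and Hoeffding's lemma gives
\[
\lambda_j\le\frac{\eta m}{\mu}\,\EE_be^{V_j}\le\frac{\eta m}\mu\exp\Big(-\eta(d_j^2-x^2)+\frac{\eta^2}2\|r_j-\rho\|_2^2\Big)\le\frac{\eta m}\mu\,e^{-\eta d_j^2/2}.
\]
Let $R=\sqrt{(2/\eta)\log(Nm^2/\mu)}\ge1$. Since $d_j\le\sqrt m$, every $j$ with $d_j>\max\{R,2x\}$ satisfies $\lambda_jd_j\le\eta/N$. Therefore $\sum_j\lambda_jd_j\le R+2x+\eta$, and \eqref{eqn:distance} becomes $(1-3\eta)x\le\eta(R+\eta)$. As $\eta\le1/10$, it follows that $x\le2\eta R$. The quadratic score is $2$-Lipschitz in the report, so for every $y$,
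\[
\Big|\log\frac{w(\rho,y)}{w(b,y)}\Big|\le2\eta\|\rho-b\|_1\le2\eta\sqrt m\,x\le4\eta^2R\sqrt m=\tau .
\]

\section{Proof of the Lower Bound}
\label{sec:affine}

We prove \cref{prop:affine} by the polynomial method of \citet{nisan1994}. Let all outcomes equal $1$ with certainty, and for $x\in\{0,1\}^N$ let forecaster $j$ believe and report $x_j$ on every event. Then every column of scores equals $x$, so $p=p(x)$ is a polynomial in $x$ of degree at most $m$.

Let $J$ consist of the $\lfloor N/2\rfloor$ indices with the smallest values of $p_j(0)$, and put $P(x)=\sum_{j\in J}p_j(x)$. Then $P(0)\le1/2$. For $j\in J$ we have $P(e_j)\ge2/3$, since $j$ is the only $\eps$-optimal forecaster when $x=e_j$.

Now draw $x_j$ independently with mean $\lambda$ for $j\in J$, and set the other coordinates to zero. The function $v(\lambda)=\EE P(x)$ is a polynomial of degree at most $m$ that maps $[0,1]$ into $[0,1]$. Markov's inequality for polynomials states that such a function satisfies $|v'|\le m^2$ on $[0,1]$. Hence
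\[
m^2\ge v'(0)=\sum_{j\in J}\big(P(e_j)-P(0)\big)\ge\frac{\lfloor N/2\rfloor}6 ,
\]
as claimed.

\section{Discussion}

We have shown that exact truthfulness is compatible with a polylogarithmic dependence on the number of forecasters, both in competitions and online. In dominant strategies, and for $\eps\le1/\log^2N$, it is even compatible with the optimal event complexity.

The view of one observation as a tilt of the Gibbs weights is taken from \citet{hogsgaard2026}, where its effect also has to be offset and not merely bounded. Several other ingredients are classical. The link between stability and approximate truthfulness is due to \citet{mcsherry2007} and was applied to forecasting by \citet{frongillo2021}. Residual claimants appear in the work of \citet{declippel2008} on impartial division, and optimizing on an agent's behalf is the idea behind the revelation principle. The measures $\nu_z$ are built from Poisson kernels, complex noise was used to remove bias by \citet{stefanski1989}, and switching one column at a time is Lindeberg's method. What we believe to be new is the linearization in \cref{lem:linear}, its use to reconcile $N-1$ separately truthful computations, and the estimate in \cref{lem:proxy}.

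As in the aggregation problem, the plain bound on the size of a tilt would not have been enough. It shows only that a best response moves each report by $O(\eta)$, which allows a weight to change by a factor $e^{O(\eta^2m)}$. At the optimal learning rate, this factor is polynomial in $N$. The resulting probabilities would have to be divided by it, and the winner would then almost always be the residual claimant. \Cref{prop:affine} explains why the truncation in \eqref{eqn:rule} is also needed: a rule that is exactly affine in every column cannot achieve our bounds.

The rule \eqref{eqn:rule} can be sampled exactly in expected polynomial time, in a model with real arithmetic, by following \citet{dughmi2021}. One simulation of law $i$ takes $O(Nm)$ expected operations and yields a coin of bias $p_i$, since $G_i(D)\in[0,1]$. A uniform choice of $i\ge2$ thus yields a coin of bias $(1-p_1)/(N-1)$. \citet{huber2016} shows that, for $C>1$, coins of unknown bias $u\le(1-\epsilon)/C$ can be turned into a coin of bias $Cu$ with at most $9.5C/\epsilon$ flips in expectation. Since $p_1\ge\gamma/2$, we obtain a coin of bias $1-p_1$ from $O(N/\gamma)$ flips. On tails we select forecaster $1$. On heads we draw $i\ge2$ uniformly and flip her coin, repeating until some coin succeeds, and select that forecaster. The expected total cost is $O(N^2m/\gamma)$. We make no such claim for the rule of \cref{thm:optimal}.

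Logarithmic gaps remain. Our regret bound exceeds $\sqrt{T\log N}$ by a factor $\sqrt{\log N\log T}$. The event complexity in \cref{thm:main} exceeds the non-strategic one by a factor $\widetilde O(\log N)$, which \cref{thm:optimal} removes only in dominant strategies and for small $\eps$. We do not know whether these factors are necessary.

{\small
\begin{thebibliography}{99}

\bibitem[Cesa-Bianchi and Lugosi(2006)]{cesabianchi2006}
N.~Cesa-Bianchi and G.~Lugosi.
\newblock \emph{Prediction, Learning, and Games}.
\newblock Cambridge University Press, 2006.

\bibitem[de~Clippel et~al.(2008)]{declippel2008}
G.~de~Clippel, H.~Moulin, and N.~Tideman.
\newblock Impartial division of a dollar.
\newblock \emph{Journal of Economic Theory}, 139, 2008.

\bibitem[Dughmi et~al.(2021)]{dughmi2021}
S.~Dughmi, J.~Hartline, R.~Kleinberg, and R.~Niazadeh.
\newblock Bernoulli factories and black-box reductions in mechanism design.
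\newblock \emph{Journal of the ACM}, 68, 2021.

\bibitem[Freeman et~al.(2020)]{freeman2020}
R.~Freeman, D.~M. Pennock, C.~Podimata, and J.~Wortman Vaughan.
\newblock No-regret and incentive-compatible online learning.
\newblock In \emph{International Conference on Machine Learning}, 2020.

\bibitem[Frongillo et~al.(2021)]{frongillo2021}
R.~Frongillo, R.~Gomez, A.~Thilagar, and B.~Waggoner.
\newblock Efficient competitions and online learning with strategic forecasters.
\newblock In \emph{ACM Conference on Economics and Computation}, 2021.

\bibitem[H{\o}gsgaard et~al.(2026)]{hogsgaard2026}
M.~M. H{\o}gsgaard, P.~Rebeschini, and T.~Wegel.
\newblock Aggregation with exponential weights is optimal in expectation.
\newblock arXiv:2607.02247, 2026.

\bibitem[Huber(2016)]{huber2016}
M.~Huber.
\newblock Nearly optimal Bernoulli factories for linear functions.
\newblock \emph{Combinatorics, Probability and Computing}, 25, 2016.

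\bibitem[Komiyama et~al.(2025)]{komiyama2025}
J.~Komiyama, N.~A. Mehta, and A.~Mortazavi.
\newblock No-regret incentive-compatible online learning under exact truthfulness with non-myopic experts.
\newblock arXiv preprint, 2025.

\bibitem[Lichtendahl and Winkler(2007)]{lichtendahl2007}
K.~C. Lichtendahl and R.~L. Winkler.
\newblock Probability elicitation, scoring rules, and competition among forecasters.
\newblock \emph{Management Science}, 53, 2007.

\bibitem[McSherry and Talwar(2007)]{mcsherry2007}
F.~McSherry and K.~Talwar.
\newblock Mechanism design via differential privacy.
\newblock In \emph{IEEE Symposium on Foundations of Computer Science}, 2007.

\bibitem[Nisan and Szegedy(1994)]{nisan1994}
N.~Nisan and M.~Szegedy.
\newblock On the degree of Boolean functions as real polynomials.
\newblock \emph{Computational Complexity}, 4, 1994.

\bibitem[Roughgarden and Schrijvers(2017)]{roughgarden2017}
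T.~Roughgarden and O.~Schrijvers.
\newblock Online prediction with selfish experts.
\newblock In \emph{Advances in Neural Information Processing Systems}, 2017.

\bibitem[Stefanski(1989)]{stefanski1989}
L.~A. Stefanski.
\newblock Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models.
\newblock \emph{Communications in Statistics -- Theory and Methods}, 18, 1989.

\bibitem[Witkowski et~al.(2023)]{witkowski2023}
J.~Witkowski, R.~Freeman, J.~Wortman Vaughan, D.~M. Pennock, and A.~Krause.
\newblock Incentive-compatible forecasting competitions.
\newblock \emph{Management Science}, 69, 2023.

\end{thebibliography}
}

\end{document}
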